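# Non-abelian Symmetries and the Second Chern Class of Calabi–Yau Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth actions of SU(2) and SO(3) on simply connected Calabi–Yau threefolds. We prove that if a nontrivial action exists, then the second Chern class is not positive on the pseudo-effective cone, and the cubic form splits into forms in at most two variables. In particular, only tori act on Calabi–Yau threefolds with a K3 fibration. Two exceptional cases remain open, and we show that one of them cannot be removed by topology alone.

## 0 Introduction

Let $X$ be a simply connected compact Kähler threefold with trivial canonical bundle. We call $X$ a *Calabi–Yau threefold*. Then $X$ is projective, $b_3(X)\geq 2$, and $H^2(X,\mathbf R)$ is spanned by divisor classes. We write $\rho=b_2(X)$ and $c_2=c_2(X)$, and we identify classes of top degree with numbers. All group actions are smooth. They need not preserve the complex structure.

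Yau asked whether a compact Lie group of positive dimension can act on a Calabi–Yau manifold with finite fundamental group (see [HLLS, §1.1]). For the K3 surface, the theorem of Atiyah and Hirzebruch [AH] rules out smooth actions. By a theorem of Dessai and Wiemeler [DW], the same holds for threefolds with $\rho=1$ and torsion-free homology. Recently Han, Li, Liu and Shen [HLLS] found a circle action on a Calabi–Yau threefold with $\rho=2$.

This leaves the question for non-abelian groups. Every compact connected non-abelian Lie group contains SU(2) or SO(3). The obstruction of Lawson and Yau [LY] is void in real dimension six. In [HLLS, Theorem E], *effective* SU(2)-actions are excluded in complex dimension at most five. That result does not cover SO(3), which is excluded in [HLLS, Theorem 4.12] for the examples constructed there and their products.

In this paper we treat both groups, by allowing the SU(2)-action to have a kernel. Our main results are the following.

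**Theorem 0.1.** *Suppose that SU(2) acts nontrivially on a Calabi–Yau threefold $X$. Then one of the following holds.*

*a) $X$ contains an irreducible surface $E$ with $c_2\cdot E<0$.*

*b) $\rho=2$, and there is a nonzero pseudo-effective class $D\in H^2(X,\mathbf Q)$ with $D^2=0$ and $c_2\cdot D=0$.*

*In particular, if $c_2$ is positive on all nonzero pseudo-effective classes, then every compact connected Lie group acting effectively on $X$ is a torus.*

**Theorem 0.2.** *Every compact connected Lie group acting effectively on a Calabi–Yau threefold $X$ is a torus in each of the following cases.*

*i) $\rho=1$.*

*ii) $X$ has a K3 fibration.*

*iii) $X$ maps onto a normal projective surface of Picard number at least two.*

*iv) $X$ is a complete intersection in a product of projective spaces, $H^2(X,\mathbf Q)$ is spanned by the hyperplane classes, and $\rho\neq2$.*

Theorem 0.2 applies whether or not $X$ contains a surface as in a). Neither theorem makes an assumption on torsion.

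These results do not settle the question for every Calabi–Yau threefold, since we do not know whether an action exists in case a) or b). The next theorem shows that b) is a real obstacle. Its hypothesis describes the numerical behaviour of a fibration by principally polarized abelian surfaces.

**Theorem 0.3.** *Let $M$ be a closed simply connected spin $6$-manifold with torsion-free homology. Suppose that $H^2(M,\mathbf Z)$ has a basis $H,D$ with*
$$D^2=0,\qquad p_1(M)\cdot D=0,\qquad H^2\cdot D=2,\qquad H^3\in2\mathbf Z .$$
*Then SO(3) acts effectively on $M$.*

We do not know whether a Calabi–Yau threefold has these invariants.

The use of localization to determine the sign of $p_1$ appears in [DW] for $b_2=1$. The idea that a circle action restricts the cubic form is due to Puppe [P]. Wilson [Wi] compared volumes with self-intersections in order to study rigid surfaces in Calabi–Yau threefolds. Here we combine localization with the Weyl group to get a normal form for the cubic form and $p_1$. We then use the Hodge index theorem to produce an effective class on which $c_2$ is negative.

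The plan of the paper is as follows. Section 1 contains the normal form. In Section 2 we prove Theorems 0.1 and 0.2, by means of two intermediate results on divisors. Theorem 0.3 is proved in Section 3.

## 1 Localization for SU(2)-actions in dimension six

This section is purely topological. In Section 1.1 we state the normal form. In Section 1.2 we describe the fixed point set of a maximal torus, and in Section 1.3 we add up its contributions. Cohomology has rational coefficients unless stated otherwise.

### 1.1 A normal form

Let $M$ be a closed connected oriented $6$-manifold with $b_1(M)=0$ and $b_3(M)>0$. Assume that there is $\omega\in H^2(M,\mathbf R)$ with $\omega^3\ne0$ such that multiplication by $\omega$ maps $H^2(M,\mathbf R)$ isomorphically onto $H^4(M,\mathbf R)$. Then $H^{\rm even}(M)$ is generated by $H^2(M)$.

**Theorem 1.1.** *If $G={\rm SU}(2)$ acts nontrivially on $M$, then $H^2(M)^*$ has a basis $h_1,\dots,h_r,\ y_1,z_1,\dots,y_s,z_s$ such that, for all $x\in H^2(M)$,*
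$$x^3=\sum_{i=1}^r\alpha_i\,h_i(x)^3+\sum_{j=1}^s y_j(x)^2z_j(x),\tag{1.1}$$
$$p_1(M)\cdot x=\sum_{i=1}^r\beta_i\,h_i(x)+\sum_{j=1}^s\gamma_j\,y_j(x).\tag{1.2}$$
*Here $\alpha_i,\beta_i,\gamma_j$ are rational numbers, and $\alpha_i>0$, $\beta_i>0$.*

### 1.2 The fixed point set

Let $T\subset G$ be a maximal torus, and let $w\in N(T)\setminus T$. Let $u\in H^2(BT)$ be the weight of $T$ on $\mathfrak g/\mathfrak t$. All weights will be measured in multiples of $u$. Thus a positive weight $m$ lies in $\frac12\mathbf Z$, and the corresponding character has kernel of order $2m$.

The Serre spectral sequence of $M\to M_G\to BG$ degenerates. Indeed, $H^2(M)$ survives for degree reasons, and hence so does $H^{\rm even}(M)$. Integration against a lift of the top class shows that $H^*(BG)\to H^*_G(M)$ is injective. So $H^3(M)$ survives too.

Therefore each class $x$ of degree $2$ or $3$ has a unique lift to $H^*_G(M)$. We denote its image in $H^*_T(M)$ by $\bar x$. It is invariant under $w$, which sends $u$ to $-u$. The module $H^*_T(M)$ is free over $\mathbf Q[u]$, and the localization theorem [AB] gives
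$$H_T^*(M)/(u-1)\simeq H^*(M^T).\tag{1.3}$$

For a component $F$ of $M^T$, define $h_F\in H^2(M)^*$ by
$$\bar x|_F=h_F(x)\,u+x|_F .$$
Then $h_{wF}=-h_F$. We call $F$ *central* if $wF=F$.

The only closed subgroups of $G$ containing $T$ are $T$, $N(T)$ and $G$. So a point of $M^T$ which is moved by $w$ has isotropy group exactly $T$.

**Lemma 1.1.** *There is exactly one central component $F_0$. It is a surface of positive genus, on which $w$ acts nontrivially. Every other component is a point or a $2$-sphere.*

*Proof*: By (1.3), the classes $\bar x$ with $x\in H^2(M)$ generate $H^{\rm even}(M^T)$. Hence the forms $h_F$ are pairwise distinct. So $F$ is central if and only if $h_F=0$, and there is at most one central component. There is at least one non-central component, since otherwise $\bar\omega^3$ would restrict to zero on $M^T$.

For $x\in H^3(M)$, write $\bar x|_{M^T}=u\,x'+x''$. By (1.3), the map $x\mapsto(x',x'')$ is an isomorphism
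$$H^3(M)\simeq H^1(M^T)\oplus H^3(M^T).$$
Since $\bar x$ is invariant, $w$ acts as $-1$ on $H^1(M^T)$ and as $+1$ on $H^3(M^T)$. It follows that non-central components have no odd cohomology. As $b_3(M)>0$, there is a central component $F_0$, and it has nonzero odd cohomology.

It remains to exclude a component $F$ of dimension four. The group $G$ cannot fix $F$ pointwise, because it has no nontrivial representation of real dimension two. At a point of $F$ not fixed by $G$, the tangent space $\mathfrak g/\mathfrak t$ of the orbit is the whole normal space of $F$. Thus $G\cdot F$ contains an open set. By the principal orbit theorem [B], all orbits have dimension at most two.

Now let $F'$ be a non-central component. The torus $T$ acts trivially on the slice at each point of $F'$, for otherwise there would be orbits of dimension three. Hence $\dim F'=4$, and $G/T\times F'\to M$ is a local diffeomorphism. It is injective, because an element which carries a point of $F'$ into $F'$ normalizes $T$, while $wF'\cap F'=\emptyset$. So it is a diffeomorphism, and $M^T=F'\cup wF'$. This contradicts the existence of $F_0$.

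All components are orientable and of even dimension, so the lemma follows. ■

**Lemma 1.2.** *There is $m_0>0$ such that the normal weights of every $2$-dimensional component are $1,m_0$. The weights at an isolated fixed point are $1,m,m'$, where $m$ and $m'$ are positive integer multiples of $m_0$.*

*Proof*: By Lemma 1.1, every component contains a point $p$ with isotropy group $T$. The tangent space at $p$ is the sum of $\mathfrak g/\mathfrak t$, of weight $1$, and the slice representation. The kernel of the slice representation is a principal isotropy group, so its order does not depend on $p$.

At a point of $F_0$ the slice has one nonzero weight $m_0$, so this order is $2m_0$. The same weight therefore occurs on every $2$-dimensional component. At an isolated point with slice weights $m,m'$ we get $\gcd(2m,2m')=2m_0$. ■

### 1.3 Proof of Theorem 1.1

Set
$$\bar p=p_1(TM)_T-(1+m_0^2)\,u^2\in H^4_T(M).\tag{1.4}$$
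This is a $w$-invariant lift of $p_1(M)$. We apply the formula of Atiyah–Bott and Berline–Vergne [AB], [BV],
$$\int_M\xi=\sum_F\int_F\frac{\xi|_F}{e_T(N_F)},$$
to $\xi=\bar x^3$ and $\xi=\bar p\,\bar x$. Both classes are $w$-invariant of degree six, and $w$ preserves the orientation of $M$. So $F$ and $wF$ make the same contribution.

1) On $F_0$ we have $h_{F_0}=0$. By Lemma 1.2, $\bar p|_{F_0}\in u\,H^2(F_0)$. Hence both classes restrict to zero.

2) At an isolated fixed point, the Euler class is $\pm mm'u^3$. The sign is reversed by $w$. In each pair of such points we choose the one with the plus sign, and we write $h$ for its linear form. The pair contributes
$$\frac{2}{mm'}\,h(x)^3\quad\text{to }x^3,\qquad \frac{2(m^2+m'^2-m_0^2)}{mm'}\,h(x)\quad\text{to }p_1(M)\cdot x .$$
Both coefficients are positive by Lemma 1.2.

3) Let $F$ be a non-central sphere, with orientation class $\sigma$. Its normal bundle contains the trivial bundle $F\times\mathfrak g/\mathfrak t$. So, for some integer $n$ and some linear forms $y,a$,
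$$e_T(N_F)=u(m_0u+n\sigma),\qquad \bar p|_F=2m_0n\,u\sigma,\qquad \bar x|_F=y(x)u+a(x)\sigma .$$
The pair $F,wF$ contributes $y(x)^2z(x)$ to $x^3$, where
$$z=\frac{6a}{m_0}-\frac{2ny}{m_0^2}.$$
It contributes $4n\,y(x)$ to $p_1(M)\cdot x$.

If there are $r$ pairs of points and $s$ pairs of spheres, we obtain (1.1) and (1.2). Comparing even Betti numbers in (1.3) gives
$$2+2b_2(M)=2+2r+4s .$$
So we have exactly $b_2(M)$ linear forms. If they all vanish on $x$, then (1.1) gives $\omega\cdot x\cdot x'=0$ for all $x'$, and hence $x=0$. Thus they form a basis.

This proves Theorem 1.1. ■

## 2 Vanishing theorems for Calabi–Yau threefolds

We now prove Theorems 0.1 and 0.2. In Section 2.1 we reduce the normal form to two types. Section 2.2 contains two intermediate results on divisors. The theorems are proved in Sections 2.3 and 2.4.

In this section $X$ is a Calabi–Yau threefold with a nontrivial SU(2)-action, and $A$ is an ample divisor. We have $p_1(X)=-2c_2$. By Yau's theorem [Y] and Chern–Weil theory, $c_2\cdot A\ge0$, with equality only if $X$ is flat. Since $X$ is simply connected,
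$$c_2\cdot A>0.\tag{2.1}$$

### 2.1 The two types

By the hard Lefschetz theorem, Theorem 1.1 applies to $X$. By the Hodge index theorem, the quadratic form $x\mapsto A\cdot x^2$ is nondegenerate of signature $(1,\rho-1)$. From (1.1) it equals
$$\sum_i\alpha_ih_i(A)\,h_i^2+\frac13\sum_j\big(z_j(A)\,y_j^2+2y_j(A)\,y_jz_j\big).$$
So $h_i(A)\neq0$ and $y_j(A)\neq0$, and each term of the second sum has signature $(1,1)$. Thus either $s=0$ and exactly one $h_i(A)$ is positive, or $s=1$ and all $h_i(A)$ are negative.

After rescaling the $h_i$ by positive real numbers, we obtain coordinates on $H^2(X,\mathbf R)$ of one of the following two types. Here $q\geq0$, and all $k_i$ are positive.

*Type I.* The coordinates are $x_0,\dots,x_q$, with $x_0(A)>0$, and
$$x^3=\sum_{i=0}^q x_i^3,\qquad c_2\cdot x=-\sum_{i=0}^q k_ix_i .\tag{2.2}$$

*Type II.* The coordinates are $x_1,\dots,x_q,y,z$, with $y(A)>0$, and for some real $c$,
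$$x^3=\sum_{i=1}^q x_i^3+y^2z,\qquad c_2\cdot x=-\sum_{i=1}^q k_ix_i+c\,y .\tag{2.3}$$

We write $A_i=x_i(A)$. In both types
$$A_i<0\qquad\text{for }1\le i\le q.\tag{2.4}$$
These signs are the same for all ample classes, since the ample cone is connected.

Let $e_i$ be the basis vector dual to $x_i$. In Type II, let $D$ be the basis vector dual to $z$. Each of these is a positive multiple of a rational class, and $D$ is itself rational.

### 2.2 Two intermediate results

We use the volume function on $H^2(X,\mathbf R)$. It is continuous, and it is positive exactly on the big cone, which is open and convex. The closure of the big cone is the pseudo-effective cone [L, §2.2].

**Proposition 2.1.** *Let $e\in H^2(X,\mathbf Q)$. Assume that $e\cdot E\cdot A\ge0$ for every irreducible surface $E\subset X$, and that $(A+te)^3>0$ for all $t\geq0$. Then $e$ is pseudo-effective.*

*Proof*: We first show that
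$${\rm vol}(B)\ge B^3\tag{2.5}$$
for every big $\mathbf Q$-divisor $B$ such that $B\cdot E\cdot A\geq0$ for all $E$.

After taking a multiple, we may assume that $B$ is integral and effective. Let $S$ be a general member of a very ample multiple of $A$. Then $S$ is smooth and $B|_S$ is big. By Bertini's theorem, $S$ meets each component $E$ of $B$ in an irreducible curve. The divisor $B|_S$ has nonnegative degree on each of these curves, so it is nef.

The Kawamata–Viehweg theorem on $S$ gives $H^1(S,-kB-jS)=0$ for $k\ge1$ and $j\ge0$. Hence the maps
$$H^1(X,-kB-(j+1)S)\longrightarrow H^1(X,-kB-jS)$$
are onto. For large $j$ these groups vanish, by Serre duality and Serre vanishing. So $H^1(X,-kB)=0$. As $K_X$ is trivial, $H^2(X,kB)=0$. Therefore
$$h^0(X,kB)\ge\chi(X,kB)=\tfrac16k^3B^3+O(k),$$
which is (2.5).

Now let $I$ be the set of $t\geq0$ for which $A+te$ is big. It is an interval which contains $0$ and is open in $[0,\infty)$. For rational $t\in I$, (2.5) gives
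$${\rm vol}(A+te)\geq(A+te)^3 .$$
By continuity this holds on the closure of $I$. The right side is positive, so $I$ is closed. Hence $I=[0,\infty)$, and $e$ is the limit of the big classes $(A+te)/t$. ■

**Proposition 2.2.** *There is an effective $\mathbf R$-divisor $N$ with*
$$x_j(N)=-A_j\qquad\text{for }1\le j\le q .$$
*In Type II it also satisfies $y(N)=0$.*

*Proof*: If $q=0$ we take $N=0$. For $q\geq 1$ the proof has three steps.

1) *For each $1\le i\le q$ there is an irreducible surface $E_i$ with $x_i(E_i)>0$.*

Suppose that $x_i(E)\le0$ for all irreducible surfaces $E$. By (2.4),
$$e_i\cdot E\cdot A=x_i(E)A_i\ge0 .$$
Moreover, for $t\geq0$,
$$(A+te_i)^3=A^3+(A_i+t)^3-A_i^3>0 .$$
By Proposition 2.1, $e_i$ is pseudo-effective. This is impossible, since $x_i(e_i)=1$ while $x_i\le0$ on all effective classes.

2) *The other coordinates of $E_i$.*

Apply the Hodge index theorem to a resolution of $E_i$. It shows that the quadratic form $x\mapsto E_i\cdot x^2$ has at most one positive eigenvalue. In Type I this form is $\sum_{j\ge0}x_j(E_i)x_j^2$. In Type II it is
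$$\sum_{j\geq1}x_j(E_i)\,x_j^2+\tfrac13\big(z(E_i)\,y^2+2y(E_i)\,yz\big).$$
The term with $j=i$ is already positive. Hence
$$x_j(E_i)\le0\qquad\text{for all }j\neq i,\tag{2.6}$$
including $j=0$ in Type I. In Type II we also get
$$y(E_i)=0,\qquad z(E_i)\le0.\tag{2.7}$$

3) *Solving for $N$.*

We have $E_i\cdot A^2>0$. In Type I, the term $x_0(E_i)A_0^2$ of this number is nonpositive by (2.6). In Type II, the term $\frac13z(E_i)y(A)^2$ is nonpositive by (2.7). In both cases
$$\sum_{j=1}^q x_j(E_i)\,A_j^2>0 .$$
So the matrix $\big(x_j(E_i)A_j^2\big)_{1\le i,j\le q}$ has the form $\Delta(1-Q)$. Here $\Delta$ is a positive diagonal matrix, and $Q$ has nonnegative entries and row sums less than $1$.

The series $\sum_k Q^k$ converges. Thus the matrix $\big(x_j(E_i)\big)$ is invertible, and its inverse has nonnegative entries. By (2.4), the solution of the equations $\sum_is_i\,x_j(E_i)=-A_j$ has all $s_i\ge0$. We take $N=\sum_is_iE_i$. In Type II, $y(N)=0$ by (2.7). ■

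### 2.3 Proof of Theorem 0.1

Let $N$ be as in Proposition 2.2.

i) Suppose that $X$ is of Type I. Then $A+N=\lambda e_0$ for some $\lambda$, and
$$\lambda A_0^2=(A+N)\cdot A^2>0 .$$
By (2.2), $c_2\cdot(A+N)=-\lambda k_0<0$. By (2.1), we get $c_2\cdot N<0$. So some component of $N$ satisfies a).

ii) Suppose that $X$ is of Type II with $q\ge1$. By (2.3) and (2.4),
$$c_2\cdot N=\sum_{j=1}^qk_jA_j<0 .$$
Again a) holds.

iii) Suppose that $X$ is of Type II with $q=0$. Then $\rho=2$, $D^2=0$ and $c_2\cdot D=0$. By (2.1), $c>0$. If a) fails, then $y(E)\geq0$ for every irreducible surface $E$. Hence
$$D\cdot E\cdot A=\tfrac13\,y(E)y(A)\ge0,\qquad (A+tD)^3=A^3+t\,y(A)^2>0\quad(t\ge0).$$
By Proposition 2.1, $D$ is pseudo-effective. So b) holds.

Finally, an effective action of a compact connected non-abelian Lie group gives a nontrivial action of SU(2). The last assertion of Theorem 0.1 follows. ■

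### 2.4 Proof of Theorem 0.2

In each case we assume that SU(2) acts nontrivially and derive a contradiction.

i) If $\rho=1$, every surface in $X$ is ample. By (2.1), neither alternative of Theorem 0.1 can hold.

ii) The class $F$ of a K3 fibre satisfies $F^2=0$ and $c_2\cdot F=24$. By (2.2) and (2.3), $F^2=0$ forces $x_i(F)=0$ for all $i$. In Type II it also forces $y(F)=0$. So $c_2\cdot F=0$, a contradiction.

iii) Let $W\subset H^2(X,\mathbf R)$ be the space spanned by the pullbacks of line bundles on the surface. Then $\dim W\geq2$, and all triple products of elements of $W$ vanish. The nef classes in $W$ contain an open subset of $W$. So we can choose a nef class $L\in W$ at which every coordinate that is not identically zero on $W$ is nonzero. By (2.4), $x_i(L)\le0$ for $i\geq1$.

Let $x\in W$ satisfy $x_0=0$ in Type I, or $y=0$ in Type II. Then
$$0=L\cdot x^2=\sum_{i\geq1}x_i(L)\,x_i^2 .$$
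By the choice of $L$, we get $x_i=0$ for all $i\geq1$.

In Type I this gives $\dim W\le1$, a contradiction. In Type II it gives $W\cap\{y=0\}=\mathbf RD$, so $y$ is not identically zero on $W$. Then $L^2\cdot D=\frac13y(L)^2\neq0$, again a contradiction.

iv) By i), we may assume that $\rho\geq3$. Then $q\geq1$ in both types. Let $J_1,\dots,J_l$ be the hyperplane classes of $\mathbf P^{n_1}\times\dots\times\mathbf P^{n_l}$. Let $X$ be cut out by divisors of classes $\sum_i d_{ai}J_i$, with $d_{ai}\geq0$. On $X$ we have
$$\frac16\Big(\sum_it_iJ_i\Big)^3=\prod_a\Big(\sum_id_{ai}\frac{\partial}{\partial t_i}\Big)\prod_i\frac{t_i^{n_i}}{n_i!}.\tag{2.8}$$

Call a polynomial *stable* if it has no zero with all ${\rm Im}\,t_i>0$. By the Gauss–Lucas theorem, the derivative of a stable polynomial in a direction with nonnegative entries is stable or zero (cf. [G]). So (2.8) is stable. Take $A=\sum_iJ_i$. Then, for every real class $x$, the polynomial $t\mapsto(x+tA)^3$ has only real zeros.

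On the other hand,
$$(e_1+tA)^3=(1+tA_1)^3+b\,t^3,\qquad b=A^3-A_1^3>0 .$$
Its zeros are given by $(t^{-1}+A_1)^3=-b$, and two of them are not real.

This proves Theorem 0.2. ■

**Remark 2.1.** Let $Y$ be any compact Kähler threefold with vanishing real first Chern class. If $\pi_1(Y)$ is infinite, only tori act effectively on $Y$, by [HLLS, Theorem B]. If $\pi_1(Y)$ is finite, an SU(2)-action lifts to the universal cover, to which Theorems 0.1 and 0.2 apply.

**Remark 2.2.** Formulas (2.2) and (2.3) give a direct test for a given threefold. For example, there is no nontrivial SU(2)-action if $\rho=2$ and the cubic form has three distinct real roots.

## 3 Proof of Theorem 0.3

In Section 3.1 we construct a family of SO(3)-manifolds. In Section 3.2 we compute their invariants and apply Wall's classification. In this section $G={\rm SO}(3)$, $T={\rm SO}(2)$, and cohomology has integer coefficients.

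### 3.1 A family of SO(3)-manifolds

Let $G$ act on $S^6\subset\mathbf R^3\oplus\mathbf R^3\oplus\mathbf R$ by the standard action on the first two summands. The invariant map
$$\pi(v_1,v_2,t)=\big(|v_1|^2-|v_2|^2,\ 2\langle v_1,v_2\rangle,\ t\big)\in\mathbf R^3$$
has $0$ as a regular value, and $O=\pi^{-1}(0)$ is one free orbit. Let $P$ be the complement in $S^6$ of the preimage of a small open ball about $0$. Then $\partial P=G\times S^2$. The two fixed points $(0,0,\pm1)$ lie in $P$ and have tangent representation $\mathbf R^3\oplus\mathbf R^3$.

Let $n$ be an even integer, and let $L_n\to S^2$ be the Hermitian line bundle of degree $n$. Let $T$ act on $L_n$ by scalar multiplication, and let $D(L_n)$ be its disc bundle. Set
$$B_n=G\times_TD(L_n).$$
Then $\partial B_n$ is a principal $G$-bundle over $S^2$. It is trivial because $n$ is even.

Gluing by an isomorphism of principal bundles over $S^2$, we obtain a closed effective $G$-manifold
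$$M_n=P\cup B_n .$$
The map $\pi/|\pi|$ on $P$ and the projection of $B_n$ fit together to an invariant map $\varphi:M_n\to S^2$.

### 3.2 The invariants

The piece $B_n$ is a disc bundle over $Z=G/T\times S^2$. Its Euler class is $2\sigma+n\tau$, where $\sigma$ and $\tau$ generate the second cohomology of the two factors. We orient $Z$ by $\sigma\tau$ and orient $M_n$ accordingly. Let $H$ be the Poincaré dual of $Z$, and let $D=\varphi^*\tau$.

**Lemma 3.1.** *The manifold $M_n$ is simply connected and spin. Its homology is torsion-free, and $b_3(M_n)=0$. The classes $H,D$ form a basis of $H^2(M_n)$, and*
$$H^3=p_1\cdot H=4n,\qquad H^2\cdot D=2,\qquad D^2=0,\qquad p_1\cdot D=0.\tag{3.1}$$

*Proof*: Both $P$ and $B_n$ are simply connected, and hence so is $M_n$.

By Alexander duality, $H^2(P)\simeq H_3(O)=\mathbf Z$ and $H^3(P)\simeq H_2(O)=0$. The group $H^2(P)$ is generated by $D$, which has degree $\pm1$ on a sphere linking $O$. By the Thom isomorphism, $H^2(M_n,P)=\mathbf Z$ and $H^3(M_n,P)=0$. So $H,D$ form a basis of $H^2(M_n)$, and $H^3(M_n)=0$. The statements on homology follow by duality.

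Both pieces are spin, and each has a unique spin structure. Each contains a $T$-fixed point with weights $1,1,0$. As their sum is even, the $T$-action lifts to both spin structures.

The two spin structures on $G\times S^2$ differ by a class in $H^1(G\times S^2,\mathbf Z/2)$ which is nonzero on a $T$-orbit. So the $T$-action lifts to only one of them. Therefore the spin structures of the pieces agree on the boundary, and $M_n$ is spin.

Restricting to $Z$, and using $p_1(Z)=0$, we get
$$H^3=p_1\cdot H=\int_Z(2\sigma+n\tau)^2=4n,\qquad H^2\cdot D=\int_Z(2\sigma+n\tau)\tau=2 .$$
Clearly $D^2=0$.

The point $(1,0,0)$ is a regular value of $\varphi$. Its fibre is the union of two copies of the disc bundle of $TS^2$, glued by an equivariant diffeomorphism of their boundary $G$. Such a diffeomorphism is a translation, so it is isotopic to the identity. Thus the fibre is a double and has signature zero. Its normal bundle is trivial, so $p_1\cdot D=0$. ■

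We use the following theorem of Wall [Wa]. A closed oriented simply connected spin $6$-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$, the group $H^2$, the trilinear cup product on $H^2$, and the linear form $p_1$. Moreover $4x^3\equiv p_1\cdot x\pmod{24}$ for all $x\in H^2$.

*Proof of Theorem 0.3*: Let $M,H,D$ be as in the theorem. By Wall's congruence, $n=\frac14\,p_1(M)\cdot H$ is an integer with $n\equiv H^3\pmod 6$. So $n$ is even, and $4n\equiv H^3\pmod 6$.

Replacing $H$ by $H+jD$ adds $6j$ to $H^3$ and does not change the other invariants. We may therefore assume that (3.1) holds on $M$. By Lemma 3.1 and Wall's theorem, $M$ is diffeomorphic to the connected sum of $M_n$ with $\frac12b_3(M)$ copies of $S^3\times S^3$.

Let $G$ act on $S^3\subset\mathbf R^3\oplus\mathbf R$, and diagonally on $S^3\times S^3$. There are four fixed points, each with tangent representation $\mathbf R^3\oplus\mathbf R^3$. Exchanging the two summands is an equivariant map which reverses orientation. So all the connected sums can be formed equivariantly at fixed points, and $G$ acts effectively on $M$. ■

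**Remark 3.1.** Let $n<0$, and let $A=H+jD$ with $j$ large. Then $A^3>0$, the form $x\mapsto A\cdot x^2$ has signature $(1,1)$, and $p_1\cdot A<0$. So these manifolds, with any positive even $b_3$, satisfy the constraints of the Hodge index theorem and of (2.1).

## References

[AB] M. F. Atiyah and R. Bott, The moment map and equivariant cohomology, *Topology* 23 (1984), 1–28.

[AH] M. F. Atiyah and F. Hirzebruch, Spin-manifolds and group actions, in *Essays on Topology and Related Topics*, Springer, 1970, 18–28.

[BV] N. Berline and M. Vergne, Classes caractéristiques équivariantes. Formule de localisation en cohomologie équivariante, *C. R. Acad. Sci. Paris* 295 (1982), 539–541.

[B] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[DW] A. Dessai and M. Wiemeler, Complete intersections with $S^1$-action, arXiv:1108.5327.

[G] L. Gårding, An inequality for hyperbolic polynomials, *J. Math. Mech.* 8 (1959), 957–965.

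[HLLS] F. Han, P. Li, K. Liu and Y. Shen, Compact Lie group actions on Calabi–Yau and canonically polarized manifolds, arXiv:2612.03214.

[LY] H. B. Lawson and S.-T. Yau, Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres, *Comment. Math. Helv.* 49 (1974), 232–244.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[P] V. Puppe, Simply connected 6-dimensional manifolds with little symmetry and algebras with small tangent space, in *Prospects in Topology*, Ann. of Math. Stud. 138, 1995.

[Wa] C. T. C. Wall, Classification problems in differential topology V. On certain 6-manifolds, *Invent. Math.* 1 (1966), 355–374.

[Wi] P. M. H. Wilson, Boundedness questions for Calabi–Yau threefolds, *J. Algebraic Geom.* 30 (2021).

[Y] S.-T. Yau, On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation I, *Comm. Pure Appl. Math.* 31 (1978), 339–411.
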